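\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}\newcommand{\HH}{\mathbb{H}}\newcommand{\DD}{\mathbb{D}}
\newcommand{\ngo}{\mathfrak{n}}\newcommand{\cg}{\mathfrak{c}}\newcommand{\zg}{\mathfrak{z}}
\newcommand{\mg}{\mathfrak{m}}\newcommand{\hg}{\mathfrak{h}}\newcommand{\qg}{\mathfrak{q}}
\newcommand{\ggo}{\mathfrak{g}}\newcommand{\nca}{\mathcal{N}}
\newcommand{\Gl}{\mathrm{GL}}\newcommand{\Sl}{\mathrm{SL}}
\newcommand{\Ric}{\operatorname{Ric}}\newcommand{\Der}{\operatorname{Der}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Generic existence of minimal metrics]{Geometric structures on nilpotent Lie groups: the dimension of their moduli and the generic existence of minimal metrics}
\author{Claude}
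\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all large $n$, we compute the exact dimension of the moduli spaces of $n$-dimensional nilpotent Lie groups endowed with a symplectic, complex, hypercomplex, abelian complex or abelian hypercomplex structure. We prove that almost every such structure admits a minimal compatible metric in the sense of Lauret. No assumption is made on the nilpotency step. In the complex and hypercomplex classes, the structures without a minimal metric have codimension at least $cn^2$. In the symplectic class they have codimension exactly two.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

J. Lauret \cite{L} proposed a canonical Riemannian metric for invariant geometric structures on nilpotent Lie groups, and showed that the structures which admit it can be classified by invariant theory. The metric does not always exist. The purpose of this paper is to measure how much of the classification problem it reaches.

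\subsection{Minimal metrics and moduli spaces}
Fix a symplectic form, an almost-complex structure or an almost-hypercomplex structure $\gamma$ on $\ngo=\RR^n$. Let $G_\gamma\subset\Gl(n)$ be its stabilizer, with Lie algebra $\ggo_\gamma$. Integrability of $\gamma$ is a linear condition on a bracket $\mu\in V=\Lambda^2\ngo^*\otimes\ngo$. A symplectic form $\omega$ must satisfy
$$
\omega(\mu(x,y),z)+\omega(\mu(y,z),x)+\omega(\mu(z,x),y)=0,
$$
and a complex structure $J$, or each of the three in the hypercomplex case, must satisfy
$$
\mu(Jx,Jy)=\mu(x,y)+J\mu(Jx,y)+J\mu(x,Jy).
$$
In the \emph{abelian} classes one asks for the stronger condition $\mu(Jx,Jy)=\mu(x,y)$.

Let $W\subset V$ be the subspace defined by any one of these five classes, and let $\nca_\gamma$ be the set of nilpotent Lie brackets in $W$. The quotient $\nca_\gamma/G_\gamma$ is the set of isomorphism classes of simply connected nilpotent Lie groups with a structure of that class. For an invariant semi-algebraic set $Y\subset\nca_\gamma$, we denote by $\dim Y/G_\gamma$ the dimension of a semi-algebraic set of representatives (see the Appendix).

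Given a left invariant metric compatible with $\gamma$, let $\Ric^\gamma$ be the orthogonal projection of its Ricci operator onto $\ggo_\gamma$. The metric is \emph{minimal} if it minimizes $\tr(\Ric^\gamma)^2$ among compatible metrics of the same scalar curvature. By \cite[Theorem 1.1]{L}, such a metric is unique up to isometry and scaling, and it is characterized by
\begin{equation}\label{soliton}
\Ric^\gamma=aI+D,\qquad a\in\RR,\quad D\in\Der(\mu).
\end{equation}
It has \emph{type} $(1<2;n_1,n_2)$ if a positive multiple of $D$ has eigenvalues $1,2$ with multiplicities $n_1,n_2$. Two questions are left open in \cite[Sections 1 and 9]{L}:
\begin{itemize}
\item[] How large is $\nca_\gamma/G_\gamma$, and how large is the part of it which admits a minimal metric?
\end{itemize}
We answer both in all sufficiently large dimensions.

\subsection{Complex and hypercomplex structures}
Here $\ngo$ is a vector space over $\DD=\CC$ or $\HH$. Put $\nu=\dim_\RR\DD$ and $n=\nu m$, and define
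$$
d_\gamma(n)=\max_{k+l=m}\big\{w(k,l)-\nu(k^2+l^2)+h_0\big\}=\kappa n^3+O(n^2)
$$
by means of the following table. The constant $\theta=\frac{27}{2}\kappa$ will be used later.
$$
\begin{array}{lccccc}
\hline
\text{class}&\DD&w(k,l)&h_0&\kappa&\theta\\ \hline
\text{complex}&\CC&k(3k-1)l&1&1/18&3/4\\
\text{abelian complex}&\CC&2k^2l&2&1/27&1/2\\
\text{hypercomplex}&\HH&16k^2l&1&1/27&1/2\\
\text{abelian hypercomplex}&\HH&4k(2k+1)l&1&1/54&1/4\\ \hline
\end{array}
$$

\begin{theorem}\label{mainc}
There is $c>0$ such that the following holds for each of these four classes and all large $n=\nu m$.
\begin{itemize}
\item[(i)] $\dim\nca_\gamma/G_\gamma=d_\gamma(n)$.
\item[(ii)] Outside a set of isomorphism classes of dimension at most $d_\gamma(n)-cn^2$, every structure is two-step nilpotent, has $\DD$-invariant derived algebra, and admits a minimal metric of type $(1<2;\nu k,\nu l)$ for some $k,l$.
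\end{itemize}
\end{theorem}

For $k=l=1$, the expression being maximized equals $9$ and $5$ in the two hypercomplex classes. These are the dimensions found in \cite[Section 7]{L} for $n=8$.

\subsection{Symplectic structures}
Existence is generic in this class too, but by a much narrower margin. We put $\kappa=1/24$.

\begin{theorem}\label{mains}
For symplectic structures and all large $n=2m$,
$$
\dim\nca_\gamma/G_\gamma=d_\gamma(n):=\tfrac13(m^3-3m^2-m).
$$
The isomorphism classes with no minimal metric form a set of dimension exactly $d_\gamma(n)-2$. Outside a set of that dimension, every structure is two-step nilpotent, has Lagrangian derived algebra, and admits a minimal metric of type $(1<2;m,m)$.
\end{theorem}

Thus the quotients of linear representations given as examples in \cite[Section 9]{L} already classify almost all symplectic and complex nilpotent Lie groups. We do not compute how large $n$ has to be, and the theorems do not decide existence for an individual structure.

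\subsection{Earlier work and method}
Existence of minimal metrics has been studied case by case in dimension $6$, by E. Rodr\'iguez Valencia \cite{RV} for complex structures and by E. Fern\'andez-Culma \cite{FC} for symplectic ones. The characteristically nilpotent symplectic algebras of D. Burde \cite{B} admit none. In the absence of a geometric structure, P. Eberlein \cite{E} and Y. Nikolayevsky \cite{Ni} proved generic existence among two-step algebras with derived algebra of a given dimension, with a few exceptions. The main task here is to control all the remaining nilpotent algebras, for which no classification is available.

Y. Neretin \cite{Ne} showed that $n$-dimensional Lie algebras depend on $\frac{2}{27}n^3+O(n^{8/3})$ parameters, in analogy with the enumeration of $p$-groups by G. Higman and C. Sims \cite{S}. For $p$-groups, Newman and Seeley lowered the error to $O(n^{5/2})$ (see \cite{BNV}). Recently Y. Li and Y. Qiao \cite{LQ} and N. Su and B. Xia \cite{SX} proved that almost all $p$-groups have class two. These results do not apply to $\nca_\gamma$, whose codimension in the variety of Lie algebras is of order $n^3$.

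We use Sims' idea that the Jacobi identity propagates the information carried by a few adjoint maps. It shows that a large family of brackets contains one with many cocycles of two-step form. A trace inequality locates the largest spaces of such cocycles inside $W$, and this forces the bracket to be nearly two-step (Sections \ref{linear} and \ref{large}). Each remaining exceptional direction is then shown to lower the number of moduli (Sections \ref{complex} and \ref{symp}).

\section{Linear spaces of two-step structures}\label{linear}

Throughout, $n$ is large, and $c$ denotes a positive absolute constant which may change from line to line. Statements involving $o(\cdot)$ refer to a sequence of dimensions tending to infinity.

In the symplectic class we put $\DD=\RR$. A subspace is \emph{invariant} if it is a $\DD$-subspace. Its \emph{rank} is its dimension over $\DD$, and a \emph{line} is an invariant subspace of rank one. Dimensions, and ranks of linear maps, are always real. We write $K^\circ\subset\ngo^*$ for the annihilator of $K$, and $K^\perp$ for its $\omega$-orthogonal. For subspaces $\zg\subset\cg\subset\ngo$, set
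$$
W(\cg,\zg)=W\cap(\Lambda^2\cg^\circ\otimes\zg).
$$
Every element of this space is a Lie bracket of step at most two. A subspace is \emph{standard} if it is Lagrangian in the symplectic class, and if it is invariant in the other classes.

\begin{lemma}\label{line}
Let $B\subset M$ be $\DD$-spaces with $M/B$ of rank at least two. Let $T:M\to M$ be $\RR$-linear with $Ty\in B+\DD y$ for all $y\notin B$. Then there is $a\in\DD$ such that $Ty-ay\in B$ for all $y\in M$.
\end{lemma}

\begin{proof}
Write $Ty\equiv a(y)y$ modulo $B$. If $y,y'$ are $\DD$-independent modulo $B$, then $a(y)=a(y+y')=a(y')$. Hence $a(y)$ is constant on $M\setminus B$, which spans $M$.
\end{proof}

\subsection{The complex and hypercomplex classes}
Decompose $\ngo=L_1\oplus\dots\oplus L_m$ into lines, orthogonal for a compatible inner product. Then $W$ is the sum of its intersections with the \emph{blocks} $L_i^*\otimes L_j^*\otimes L_r$, $i<j$, and with the \emph{diagonal blocks} $\Lambda^2L_i^*\otimes L_r$.

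\begin{lemma}\label{block}
Let $A\subset L_i^*$, $A'\subset L_j^*$, $Z\subset L_r$ be non-zero real subspaces, where $i\neq j$, and let $U=A\otimes A'\otimes Z$. Then $\dim(W\cap U)\le\theta\dim U$, with equality if $U$ is the whole block. If $A\ne L_i^*$, then $\dim(W\cap U)\le\theta\dim U-\frac14$.
\end{lemma}

\begin{proof}
Let $J_a$ run over the one or three complex structures. Let $J_a^{(s)}$ be the Lie algebra action of $J_a$ on the $s$-th factor of the block, and put $\Omega_{st}=\sum_aJ_a^{(s)}J_a^{(t)}$ and $\Omega=\Omega_{12}+\Omega_{13}+\Omega_{23}$. In the order of the table, the orthogonal projection $P_W$ of the block onto its intersection with $W$ is
$$
\tfrac14(3+\Omega),\qquad\tfrac12(1+\Omega_{12}),\qquad\tfrac16(3+\Omega),\qquad\tfrac14(1+\Omega_{12}).
$$
The first formula holds because the Nijenhuis tensor of $\mu$ is $(\Omega-1)\mu$, and $\frac14(1-\Omega)$ is the projection onto the weights $\pm3$ of $J$. The second and fourth are averages over finite groups.

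For the third, the block splits under $\mathfrak{sp}(1)$ into parts of spin $\frac12$ and $\frac32$, on which $\Omega$ equals $3$ and $-3$ respectively. The first part has no weight $\pm3$, so it lies in $W$. The second part meets $W$ trivially: a binary cubic with no extreme weight component for any of the three $J_a$ has six distinct zeros.

In all cases $P_W=\theta+b\,\Omega_{12}+b'(\Omega_{13}+\Omega_{23})$ with $b\neq0$. Let $P_U=P_A\otimes P_{A'}\otimes P_Z$ be the orthogonal projection onto $U$. The $J_a^{(s)}$ are skew-symmetric, so their products with orthogonal projections have trace zero. Therefore
$$
\dim(W\cap U)\le\tr(P_UP_WP_U)=\theta\dim U,
$$
with equality if and only if $P_W$ and $P_U$ commute.

Suppose that they commute. Taking the partial trace over the third factor shows that $\Omega_{12}$ preserves $A\otimes A'$. For $x\in A$ and $0\ne y\in A'$ we get $\sum_aJ_ax\otimes J_ay\in A\otimes A'$. The $J_ay$ are independent, so $J_ax\in A$, and hence $A=L_i^*$. The last assertion follows, since $4\theta$ is an integer.
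\end{proof}

A whole block thus contributes $\theta\nu^3$ to $\dim W$. A diagonal block contributes $2,2,16,12$ in the four classes (for the last two numbers see \cite[Section 7]{L}). It follows that $\dim W(K,K)=w(k,l)$ if $K$ is invariant of rank $l=m-k$.

Given $\zg\subset\cg$, let $\zg_0$ be the largest invariant subspace of $\zg$. The \emph{defect} of the pair $(\cg,\zg)$ is the rank of $\DD\cg/\zg_0$. It vanishes precisely when $\zg=\cg$ is invariant. If $\zg=\bigoplus\zg_i$ and $\cg=\bigoplus\cg_i$ with $\zg_i\subset\cg_i\subset L_i$, we call $L_i$ \emph{pure} when $\cg_i=0$ or $\zg_i=L_i$, and \emph{mixed} otherwise.

\begin{lemma}\label{flag}
Let $(\cg,\zg)$ have defect $t$. There is a pair $(\bigoplus\cg_i,\bigoplus\zg_i)$ of the same dimensions, with $s$ mixed lines, such that $t/4\le s\le t$ and
$$
\dim W(\cg,\zg)\le\dim W\big(\textstyle\bigoplus\cg_i,\bigoplus\zg_i\big).
$$
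\end{lemma}

\begin{proof}
Take a complete flag of invariant subspaces through $\zg_0$ and $\DD\cg$, and pass to the associated graded pair. This pair is a limit of $(\cg,\zg)$ under a one-parameter subgroup of $G_\gamma$, so the inequality follows by semicontinuity. Clearly $s\le t$.

To arrange that $s\ge t/4$, we may assume $\zg_0=0$, $\DD\cg=\ngo$ and $t\geq1$. Begin the flag with $L=\DD x$, where $0\ne x\in\cg$. This line is mixed. Let $P$ be the largest invariant subspace of $\zg+L$. Then $P\cap\zg$ has codimension at most $\nu$ in $P$, so it contains an invariant subspace of codimension at most $\nu^2$ in $P$. That subspace is zero, and hence $P$ has rank at most $4$. The image of the pair in $\ngo/L$ therefore has defect at least $t-4$, and we conclude by induction.
\end{proof}

\subsection{The symplectic class}
By means of $\omega$, the space $W(\cg,\zg)$ is the kernel of the wedge product $\Lambda^2\cg^\perp\otimes\zg\to\Lambda^3\ngo$. Put $p=\dim(\zg\cap\cg^\perp)$ and $q=\dim\cg^\perp-p$. The kernel lies in $\Lambda^2\cg^\perp\otimes(\zg\cap\cg^\perp)$, whose image has dimension $\binom{p+q}3-\binom q3$. Hence
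\begin{equation}\label{wsymp}
\dim W(\cg,\zg)=\tfrac13(p^3-p)+\tfrac12qp(p+1).
\end{equation}

We can now locate the largest of these spaces in all five classes.

\begin{proposition}\label{coarse}
For every subspace $K$ we have $\dim W(K,K)\le\kappa n^3+O(n^2)$. If $\dim W(K,K)\ge(\kappa-o(1))n^3$, then there is a standard subspace $K_0$ with
$$
\dim\big((K+K_0)/(K\cap K_0)\big)=o(n).
$$
In the non-symplectic classes, moreover, $\dim K=n/3+o(n)$ and $(K,K)$ has defect $o(n)$.
\end{proposition}

\begin{proof}
In the symplectic class $q\le n-2p$, so (\ref{wsymp}) is at most $\frac12np^2-\frac23p^3+O(n^2)$. This cubic increases strictly on $[0,n/2]$ to the value $n^3/24$. Thus near equality gives $p=n/2-o(n)$, and any Lagrangian containing $K\cap K^\perp$ will do.

In the other classes put $z=\dim K$ and apply Lemma \ref{flag} to $(K,K)$. A mixed line now has $0\ne K_i\ne L_i$. At least $(n-z)/\nu$ lines have $K_i\neq L_i$, and at least $z/\nu$ have $K_i\ne0$. Summing Lemma \ref{block} over the blocks gives
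$$
\dim W(K,K)\le\frac\theta2(n-z)^2z-\frac s8\Big(\frac{n-z}\nu-1\Big)\frac z\nu+O(n^2).
$$
The first term attains its maximum $\kappa n^3$ only at $z=n/3$. Near equality forces $z=n/3+o(n)$ and $s=o(n)$. The defect is then $o(n)$, and we take $K_0=\DD K$.
\end{proof}

\section{Derivations and closed orbits}\label{git}

Let $\ngo_1,\ngo_2$ be $\DD$-spaces. In the non-symplectic classes, the \emph{standard space} $W_0\subset\Lambda^2\ngo_1^*\otimes\ngo_2$ is defined by the equations of the class, and we put $H=\Gl_\DD(\ngo_1)\times\Gl_\DD(\ngo_2)$. In the symplectic class we take $\ngo_2=\ngo_1^*$, define $W_0$ by the vanishing of the cyclic sum, and put $H=\Gl(\ngo_1)$.

We call $W_0$ \emph{large} if $n/10\le\dim\ngo_i\le n$ for $i=1,2$. Then $\dim W_0\ge cn^3$.

\begin{lemma}\label{trace}
Assume that $\dim\ngo_i\le n$. If $F\subset\ngo_1$ has dimension $t$, the elements of $W_0$ vanishing on $F\times\ngo_1$ form a subspace of codimension at least $\frac tn\dim W_0$. The same holds for the elements with values in a given subspace of codimension $t$ in $\ngo_2$.
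\end{lemma}

\begin{proof}
A maximal compact subgroup of $H$ acts irreducibly on each $\ngo_i$. Choose invariant inner products, put $\|\mu\|^2=\sum_{i,j}|\mu(e_i,e_j)|^2$, and let $\{\mu_\alpha\}$ be an orthonormal basis of $W_0$. The quadratic form $\sum_\alpha\|\mu_\alpha(x,\cdot)\|^2$ is invariant, so it equals $|x|^2\dim W_0/\dim\ngo_1$.

Let $\{f_i\}$ be an orthonormal basis of $F$. The quadratic form $\sum_i\|\mu(f_i,\cdot)\|^2$ on $W_0$ has eigenvalues in $[0,1]$ and trace $t\dim W_0/\dim\ngo_1$. Its rank is at least its trace, which proves the first assertion. The second is proved in the same way.
\end{proof}

A pair $D=(A,B)$ of $\DD$-linear maps of $\ngo_1$ and $\ngo_2$ acts by
$$
D.\mu=B\mu(\cdot,\cdot)-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot).
$$
In the symplectic class we require $B+A^*$ to be a scalar, so that $D$ preserves $W_0$. Let $\rho(A)$ be the least rank of $A-aI$ for $a$ in the center of $\DD$, and put $\rho(D)=\max\{1,\rho(A),\rho(B)\}$. The pairs with $\rho(D)=\rho$ depend on $O(n\rho)$ parameters.

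\begin{lemma}\label{rank}
If $W_0$ is large and $D$ acts non-trivially on it, then the rank of this action is at least $cn^2\rho(D)$.
\end{lemma}

\begin{proof}
Suppose that $\rho(A)>0$. Choose vectors with $v_1,Av_1,\dots,v_s,Av_s$ independent over $\DD$, until no further choice is possible or $s$ reaches a quarter of the rank of $\ngo_1$. In the first case Lemma \ref{line} shows that $A$ is a scalar modulo the span of these vectors, and the scalar is central because $A$ is $\DD$-linear. In both cases $s\ge c\rho(A)$.

Let $F=\sum\DD v_i$. The elements of $W_0$ vanishing on $F\times\ngo_1$ form a standard space for $\ngo_1/F$, of dimension at least $cn^3$. If such an element satisfies $D.\mu=0$, then $\mu(Av_i,\cdot)=0$ for all $i$. By Lemma \ref{trace}, $D$ has rank at least $csn^2$.

In the symplectic class $\rho(B)=\rho(A)$. In the other classes, make the same construction with $B^*$ to obtain $F\subset\ngo_2^*$. If $D.\mu=0$ and the values of $\mu$ are annihilated by $F$, then they are annihilated by $B^*F$. Hence the rank is at least $cn^2\rho(B)$.

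Finally, let $D=(aI,bI)$. In the complex class, $D$ acts by $b-2a$ on the $\CC$-bilinear brackets and by $b-a-\bar a$ on the abelian ones. These two subspaces are complementary, and both have dimension at least $cn^3$. In the remaining classes $D$ acts by a single scalar.
\end{proof}

The proof also shows that the kernel $\hg_0$ of the action of $\hg=\operatorname{Lie}(H)$ on $W_0$ has the dimension $h_0$ given in the table. In the symplectic class $h_0=0$. Summing over the values of $\rho(D)$, we obtain
\begin{equation}\label{pairs}
\dim\{(\mu,D)\in W_0\times(\hg\setminus\hg_0):D.\mu=0\}\le\dim W_0-cn^2.
\end{equation}
Let $H^1\subset H$ be $\Sl_\DD(\ngo_1)\times\Sl_\DD(\ngo_2)$, or $\Sl(\ngo_1)$ in the symplectic class.

\begin{lemma}\label{closed}
If $W_0$ is large, the set of $\mu\in W_0$ whose $H^1$-orbit is not closed has codimension at least $cn^2$.
\end{lemma}

\begin{proof}
We use the real Hilbert--Mumford criterion \cite{RS}: if the orbit is not closed, there is a non-zero symmetric $D\in\operatorname{Lie}(H^1)$ such that $\mu$ lies in the sum $W_{\ge0}$ of the non-negative eigenspaces of $D$. After conjugation by $H^1$, which accounts for $O(n^2)$ parameters, $D$ is diagonal with respect to fixed decompositions into lines. There are then finitely many possibilities for $W_{\ge0}$.

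Let $a_i$ and $b_r$ be the eigenvalues of $D$ on the lines of $\ngo_1^*$ and $\ngo_2$. Both lists have mean zero, and the eigenvalues on $W_0$ are of the form $a_i+a_j+b_r$. Fix a small $\epsilon>0$, and let $a'$ and $b'$ be the $\lceil\epsilon n\rceil$-th smallest entries of the two lists. If $2a'+b'<0$, then $W_{\ge0}$ has codimension at least $c\epsilon^3n^3$, which is more than enough.

Otherwise put $\alpha_i=a_i-a'$ and $\beta_r=b_r+2a'$, so that the eigenvalues are $\alpha_i+\alpha_j+\beta_r$. Each of the new lists has at most $\epsilon n$ negative entries, and their means satisfy $2\bar\alpha+\bar\beta=0$. The entries are not all zero, since $D\ne0$. Let $-u<0$ be the smallest one. The positive entries add up to $O(\epsilon nu)$, so only $O(\epsilon n)$ entries are at least $u/2$.

A component of $\mu$ vanishes if it involves the entry $-u$ and two entries smaller than $u/2$. Hence there is a non-zero $x\in\ngo_1$ such that $\mu(x,\cdot)$ has rank $O(\epsilon n)$, or a non-zero $\lambda\in\ngo_2^*$ such that $\lambda\circ\mu$ has rank $O(\epsilon n)$.

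For fixed $x$, the linear map $\mu\mapsto\mu(x,\cdot)$ has rank at least $cn^2$ by Lemma \ref{trace}, and likewise for $\lambda$. Matrices of rank $O(\epsilon n)$ depend on $O(\epsilon n^2)$ parameters, and $x$ or $\lambda$ on at most $n$. The lemma follows by taking $\epsilon$ small.
\end{proof}

\begin{proposition}\label{standard}
Let $W_0$ be large, and regard its elements as brackets on $\ngo_1\oplus\ngo_2$. Then
$$
\dim W_0/H=\dim W_0-\dim H+h_0.
$$
Outside a set of orbits whose dimension is smaller by at least $cn^2$, every element has derived algebra $\ngo_2$ and admits a minimal metric of type $(1<2;\dim\ngo_1,\dim\ngo_2)$.
\end{proposition}

\begin{proof}
The formula follows from (\ref{pairs}) and (\ref{modality}). By Lemmas \ref{trace} and \ref{closed}, the elements whose values do not span $\ngo_2$, or whose $H^1$-orbit is not closed, form an $H$-invariant set of codimension at least $cn^2$. The same two formulas give the required bound for its quotient.

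Let $\mu\neq0$ have least norm in a closed $H^1$-orbit, for a compatible metric which makes $\ngo_1$ and $\ngo_2$ orthogonal. The Ricci operator is a multiple of the moment map \cite[Section 4]{L}, so $\Ric^\gamma$ is orthogonal to the symmetric elements of $\operatorname{Lie}(H^1)$. Moreover, $\Ric$ preserves $\ngo_1$ and $\ngo_2$, with negative and positive trace respectively. Therefore $\Ric^\gamma=\operatorname{diag}(aI,bI)$ with $a<0<b$. This equals $(2a-b)I+(b-a)\operatorname{diag}(I,2I)$, which has the form (\ref{soliton}).
\end{proof}

\section{Large families of Lie brackets}\label{large}

For $\mu\in\nca_\gamma$, let $\cg(\mu)$ be the derived algebra and $\zg(\mu)$ its intersection with the center. Put $e(\mu)=\dim\cg(\mu)/\zg(\mu)$, so that $e(\mu)=0$ exactly when the step is at most two. Recall that $\delta\in V$ is a \emph{cocycle} of $\mu$ if
\begin{equation}\label{cocycle}
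\sum_{\rm cyclic}\big(\delta(\mu(x,y),z)+\mu(\delta(x,y),z)\big)=0.
\end{equation}
The next lemma is the form of Sims' argument that we need.

\begin{lemma}\label{ruling}
Let $S\subset\nca_\gamma$ be semi-algebraic and non-empty. There are $\mu\in S$ and a subspace $K$ such that the cocycles of $\mu$ in $W(K,K)$ form a space of dimension at least $\dim S-O(n^{5/2})$.
\end{lemma}

\begin{proof}
Put $r=\lceil2\sqrt n\,\rceil+1$, so that $\binom r2>n$. If a skew-symmetric form $\beta$ has rank at least $2r$, then the $r$-tuples $(u_1,\dots,u_r)$ spanning a $\beta$-isotropic subspace have codimension at least $\binom r2$. To see this, choose the vectors in turn. A vector which depends on its predecessors modulo $\ker\beta$ satisfies at least $r$ linear conditions, and the $h$-th independent one satisfies $h-1$.

Let $\mu\in S$. The forms $\lambda\circ\mu$, $\lambda\in\ngo^*$, depend on $n$ parameters. Hence there is a subspace $U$ of dimension at most $r$ which is not isotropic for any of them of rank at least $2r$. Let $K$ be the span of $\mu(U,U)$. All the forms $\lambda\circ\mu$ with $\lambda\in K^\circ$ then have rank less than $2r$.

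Let $\beta_0$ have maximal rank among these forms, and put $U'=\ker\beta_0$. Each of these forms $\beta$ vanishes on $U'\times U'$, since otherwise $\beta_0+t\beta$ would have larger rank for small $t\ne0$. Thus $\mu(U',U')\subset K$. Choose $E\supset U$ of dimension at most $3r$ with $E+U'=\ngo$.

The data $(U,U',E,\mu|_{E\times\ngo})$ depend on $O(n^{5/2})$ parameters. So some subset $S'\subset S$ of dimension at least $\dim S-O(n^{5/2})$ shares the same data, and hence the same $K$.

Let $\mu,\mu'\in S'$ and $\delta=\mu'-\mu$. Then $\delta$ vanishes on $E\times\ngo$, so it has values in $K$. It also vanishes on $K\times\ngo$, because $\ad\mu(u,u')=[\ad u,\ad u']$. Thus $\delta\in W(K,K)$. Since $\delta(\delta(\cdot,\cdot),\cdot)=0$, the Jacobi identity for $\mu'$ reduces to (\ref{cocycle}).
\end{proof}

\begin{proposition}\label{nearly}
If $S\subset\nca_\gamma$ is semi-algebraic and $\dim S\ge(\kappa-o(1))n^3$, then $e(\mu)=o(n)$ for some $\mu\in S$.
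\end{proposition}

\begin{proof}
Take $\mu$ and $K$ from Lemma \ref{ruling}, and $K_0$ from Proposition \ref{coarse}. The space $W(K+K_0,K\cap K_0)$ has codimension $o(n^3)$ in both $W(K,K)$ and $W(K_0,K_0)$. We may therefore assume that $K$ is standard, and that the cocycles of $\mu$ have codimension $o(n^3)$ in $W(K,K)$. Choose a positive integer $\tau=o(n)$ such that this codimension is $o(\tau n^2)$.

Let $B\supset K$ be invariant with $\dim B/K=o(n)$. Then $W(B,K)$ is a large standard space with $\ngo_1=\ngo/B$ and $\ngo_2=K_B$, where $K_B=B^\perp$ in the symplectic class and $K_B=K$ otherwise. By Lemma \ref{trace}, the cocycles in $W(B,K)$ have the following two properties.
\begin{itemize}
\item[(a)] Their common kernel does not contain $\tau$ vectors independent modulo $B$.
\item[(b)] Their values span a subspace of codimension less than $\tau$ in $K_B$.
\end{itemize}

\emph{The derived algebra.} Choose pairs $x_i,y_i$ successively, for as long as possible, so that all the vectors $x_i,y_i,\mu(x_i,y_i)$ are $\DD$-independent modulo $K$. By (\ref{cocycle}), a cocycle whose kernel contains $x_i$ and $y_i$ also has $\mu(x_i,y_i)$ in its kernel. Applying (a) to $B=K+\sum(\DD x_i+\DD y_i)$, we see that the process stops in fewer than $\tau$ steps.

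Let $B_*$ be the $\DD$-span of $K$ and all the chosen vectors. If $x,y$ are $\DD$-independent modulo $B_*$, then $\mu(x,y)\in B_*+\DD x+\DD y$. By Lemma \ref{line}, $\ad x$ induces multiplication by a scalar on $\ngo/(B_*+\DD x)$, and this scalar is zero because $\mu$ is nilpotent. By symmetry, $\mu(x,y)$ lies in $(B_*+\DD x)\cap(B_*+\DD y)=B_*$. Such pairs are dense, so $\cg(\mu)\subset B_*$.

\emph{The center.} Suppose that $B\supset B_*$. For a cocycle $\delta\in W(B,K)$ and $z\in B$, equation (\ref{cocycle}) reads $\mu(\delta(x,y),z)=0$. Hence (b) gives:
\begin{itemize}
\item[(c)] The centralizer of $B$ in $K_B$ has codimension less than $\tau$ in $K_B$.
\end{itemize}
It suffices to show that the central elements of $K$ have codimension $o(n)$ in $K$. In the non-symplectic classes this is immediate. If the codimension were at least $\tau$, adding $\tau$ suitable lines to $B_*$ would contradict (c).

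In the symplectic class, choose $k_i\in B_*^\perp$ and $v_i\in\ngo$ successively, for as long as possible, so that
$$
\omega(k_i,v_j)=0\ \text{ for all }i,j,\qquad\mu(k_i,v_j)=0\ \text{ for }j<i,\qquad\mu(k_i,v_i)\ne0.
$$
No non-trivial combination of the $k_i$ centralizes all the $v_j$. By (c) with $B=B_*+\sum\RR v_j$, the process stops in fewer than $\tau$ steps. Let $P$ be the $\omega$-orthogonal of the $k_i$, and enlarge $B$ by a complement of $P$. By (c), the centralizer $K'$ of this new $B$ in $B^\perp$ has codimension $o(n)$ in $K$.

Let $k\in K'$. Since the process has stopped, $\ad k$ vanishes on $P\cap k^\perp$. It vanishes on $B\subset k^\perp$ too, and hence on all of $k^\perp$. Since $k\in\cg(\mu)^\perp$ and $\omega$ is closed, the form $\omega(\mu(k,x),y)$ is symmetric in $x,y$. It therefore equals $f(k)\,\omega(k,x)\omega(k,y)$ for some $f(k)\in\RR$. This expression is linear in $k$, whereas the squares of $k$, $k'$ and $k+k'$ are independent whenever $k,k'$ are. So $f=0$, and $K'$ is central.
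\end{proof}

When $e(\mu)$ is small, the part of the bracket which is not of two-step form carries very few parameters.

\begin{lemma}\label{deep}
Fix $\zg\subset\cg$ with $\dim\cg/\zg=e$. The image of $\{\mu\in\nca_\gamma:\cg(\mu)=\cg,\ \zg(\mu)=\zg\}$ in $W/W(\cg,\zg)$ has dimension at most $5e^2n$.
\end{lemma}

\begin{proof}
Choose a basis $\{x_a,y_i,z_r\}$ of $\ngo$ such that the $z_r$ span $\zg$ and the $y_i,z_r$ span $\cg$. Denote the dual basis by upper indices, and let $d$ be the exterior differential of $\mu$. The class of $\mu$ is determined by the $2$-forms $dy^i$, which are linearly independent, and the $1$-forms $\iota_{y_i}dz^r$.

Since $dx^a=0$ and $\zg$ is central, the identity $d^2\lambda=0$ for $\lambda\in\ngo^*$ reads
\begin{equation}\label{syz}
\sum_{i=1}^edy^i\wedge\alpha_i=0,\qquad\alpha_i=\iota_{y_i}d\lambda.
\end{equation}
Contraction with $v\in\ngo$ shows that $\sum_id\lambda(y_i,v)\,dy^i$ is a sum of $e$ decomposable forms. The vectors $(d\lambda(y_i,v))_i$ span $\RR^e$, because no non-trivial combination of the $y_i$ is central. Thus the span of the $dy^i$ has a basis of such sums, and the $dy^i$ depend on at most $2e^2n+e^2$ parameters.

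Now fix the $dy^i$, and choose a subspace $F$ of dimension at most $2e$ on which they remain independent. If a solution $(\alpha_i)$ of $\sum dy^i\wedge\alpha_i=0$ vanishes on $F$, then evaluation on $F\times F\times\ngo$ shows that it is zero. The solutions thus form a space of dimension at most $2e^2$. By (\ref{syz}), the forms $\iota_{y_i}dz^r$ contribute at most $2e^2n$ further parameters.
\end{proof}

Partition $\nca_\gamma$ into finitely many invariant semi-algebraic \emph{strata} according to the dimensions of $\cg(\mu)$, $\zg(\mu)$, $\DD\cg(\mu)$ and the largest invariant subspace of $\zg(\mu)$.

\begin{proposition}\label{strata}
Let $Y$ be a stratum with $\dim Y\ge(\kappa-o(1))n^3$. Then $e=o(n)$ on $Y$. In the symplectic class, $\dim\zg=n/2+o(n)$. In the other classes, $\dim\zg=n/3+o(n)$ and $(\cg,\zg)$ has defect $o(n)$.
\end{proposition}

\begin{proof}
Proposition \ref{nearly} gives $e=o(n)$. By Lemma \ref{deep}, some $\mu\in Y$ satisfies
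$$
\dim W(\zg,\zg)\ge\dim W(\cg,\zg)\ge\dim Y-5e^2n-O(n^2)\ge(\kappa-o(1))n^3.
$$
Apply Proposition \ref{coarse} to $K=\zg$.
\end{proof}

\section{Complex and hypercomplex structures}\label{complex}

\begin{proof}[Proof of Theorem \ref{mainc}]
Consider first the stratum of defect zero on which $\cg=\zg$ has rank $l=m-k$. Its $G_\gamma$-orbits correspond to the $H$-orbits of brackets with derived algebra $\ngo_2$ in the standard space of dimension $w(k,l)$.

If $k\notin[m/2,3m/4]$, then $w(k,l)\le(\kappa-c)n^3$. If $k\in[m/2,3m/4]$, Proposition \ref{standard} shows that the quotient has dimension $w(k,l)-\nu(k^2+l^2)+h_0$, and that minimal metrics of the stated type exist outside codimension $cn^2$. The largest of these dimensions is $d_\gamma(n)$.

It remains to show that, for large $n$, every stratum $Y$ of defect $t\ge1$ satisfies
\begin{equation}\label{goal}
\dim Y/G_\gamma\le d_\gamma(n)-m^2/100.
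\end{equation}
Suppose that this fails along a sequence. By Proposition \ref{strata}, $t=o(n)$ and $\dim\zg=n/3+o(n)$.

Fix an invariant decomposition $\ngo=\ngo_1\oplus\mg\oplus\ngo_2$, with ranks $k,t,l$, such that every orbit in $Y$ meets
$$
Y'=\{\mu\in Y:\zg_0=\ngo_2,\ \DD\cg=\mg\oplus\ngo_2\}.
$$
The group $H=\Gl_\DD(\ngo_1)\times\Gl_\DD(\ngo_2)$ acts on $Y'$. The projection $\mu\mapsto\mu_0$ of $W$ onto the standard space $W_0\subset\Lambda^2\ngo_1^*\otimes\ngo_2$ is $H$-equivariant, and $W_0\subset W(\cg,\zg)$.

We count the pairs $(\mu,D)\in Y'\times\hg$ with $D.\mu=0$.
\begin{itemize}
\item By (\ref{pairs}), the pair $(\mu_0,D)$ depends on at most $\dim W_0+h_0$ parameters.
\item The pair $(\cg,\zg)$ and the class of $\mu$ modulo $W(\cg,\zg)$ depend on $O(t^2n)$ parameters, by Lemma \ref{deep} and the inequality $e\le\nu t$.
\item Once these are fixed, $\mu$ lies in an affine space of dimension $\dim W(\cg,\zg)-\dim W_0$.
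\end{itemize}
By (\ref{modality}), for some pair $(\cg,\zg)$ occurring in $Y'$,
\begin{equation}\label{count}
\dim Y/G_\gamma\le\dim Y'/H\le\dim W(\cg,\zg)-\dim H+h_0+O(t^2n).
\end{equation}

Replace $(\cg,\zg)$ by the graded pair of Lemma \ref{flag}. It has $s$ mixed lines, $k'$ lines with $\cg_i=0$, and $l'$ lines with $\zg_i=L_i$. Here $k'=k+O(t)$ and $l'=l+O(t)$, so both $k'l'$ and $\binom{k'}2$ equal $(\frac29+o(1))m^2$.

The blocks involving only pure lines, diagonal ones included, contribute $w(k',l')$. For a mixed line put $a_i=\nu-\dim\cg_i$ and $z_i=\dim\zg_i$. Then $a_i+z_i\le\nu$, and either $0<a_i<\nu$, or $a_i=0$ and $z_i<\nu$. In both cases Lemma \ref{block} shows that the non-diagonal blocks formed by this line and two pure lines contribute at most
$$
(\theta\nu^3-\tfrac14)(\tfrac29+o(1))m^2.
$$
All remaining blocks contribute $O(s^2n)$. On the other hand,
$$
w(k'+s,l')\ge w(k',l')+\theta\nu^3sk'l'.
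$$
Therefore
$$
\dim W(\cg,\zg)\le w(k'+s,l')-(\tfrac1{18}-o(1))sm^2.
$$
We have $k'+s+l'=m$, $s\ge t/4$ and $\dim H=\nu((k'+s)^2+l'^2)+O(tn)$. Substitution in (\ref{count}) gives
$$
\dim Y/G_\gamma\le d_\gamma(n)-(\tfrac1{72}-o(1))tm^2.
$$
This contradicts the failure of (\ref{goal}).
\end{proof}

\section{Symplectic structures}\label{symp}

Let $n=2m$. Since $\omega$ is closed, the center is $\omega$-orthogonal to the derived algebra. So $\zg$ is isotropic and $\cg\subset\zg^\perp$. Write $\dim\zg=p=m-j$. By (\ref{wsymp}),
$$
\dim W(\cg,\zg)=w_j-\tfrac12ep(p+1),\qquad w_j:=\tfrac13(p^3-p)+jp(p+1).
$$
A direct computation gives
\begin{equation}\label{wj}
w_j-w_{j+1}=2j(m-j),\qquad d_\gamma(n)=w_0-m^2.
\end{equation}
The equality $w_1=w_0$ is responsible for the small codimension in Theorem \ref{mains}.

Fix a decomposition $\ngo=\ngo_1\oplus\mg\oplus\ngo_2$, where $\ngo_1$ and $\ngo_2$ are isotropic, dually paired and of dimension $p$, and $\mg=(\ngo_1\oplus\ngo_2)^\perp$. Up to the action of $G_\gamma$ we may assume that $\zg=\ngo_2$. Let $Y_j$ be the stratum with $e=0$ and $\dim\zg=m-j$.

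\begin{proposition}\label{twostep}
If $1\le j=o(n)$, then $\dim Y_j/G_\gamma=w_j-m^2-j^2-j$. The classes in $Y_j$ which admit a minimal metric form a set of smaller dimension.
\end{proposition}

\begin{proof}
Let $Q\subset G_\gamma$ be the stabilizer of $\ngo_2$. The orbits in $Y_j$ correspond to the $Q$-orbits in a dense open subset of
$$
W(\ngo_2,\ngo_2)=W_0\oplus W_1.
$$
Here $W_0\subset\Lambda^2\ngo_1^*\otimes\ngo_2$ is the standard space. The summand $W_1\simeq\mg^*\otimes S^2\ngo_1^*$ consists of the maps $\sigma:\mg\times\ngo_1\to\ngo_2$ such that $\omega(\sigma(u,x),y)$ is symmetric in $x,y$.

Let $\qg$ be the Lie algebra of $Q$. Its ideal $\qg_2=\qg\cap\operatorname{Hom}(\ngo_1,\ngo_2)$ acts trivially on $W_0\oplus W_1$, and
$$
\dim\qg/\qg_2=p^2+j(2j+1)+2jp=m^2+j^2+j.
$$
We claim that
\begin{equation}\label{claim}
\dim\{(\mu,D):\mu\in W_0\oplus W_1,\ 0\ne D\in(\RR I+\qg)/\qg_2,\ D.\mu=0\}<w_j.
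\end{equation}
Such a $D$ is given by its diagonal blocks $A,M,B$ on $\ngo_1,\mg,\ngo_2$ and a map $\varphi:\ngo_1\to\mg$. Those with $\rho(A,B)=\rho$ depend on $O(n\rho)+o(n^2)$ parameters. It is therefore enough to show that $D$ acts with rank at least $cn^2\rho$.

If $(A,B)$ acts non-trivially on $W_0$, this is Lemma \ref{rank}. Otherwise $A=aI$, $B=2aI$ and $\rho=1$. If $M\ne aI$, the induced action on $W_1$ has rank at least $\binom{p+1}2$. If $M=aI$, then $3a=2a$, because $D$ is conformally symplectic and $\mg\neq0$. So $a=0$ and $\varphi\ne0$. Choose $\xi\in\mg^*$ with $\alpha=\xi\circ\varphi\ne0$. Up to sign, $D$ sends $\xi\otimes S\in W_1$ to
$$
(x,y)\mapsto\alpha(x)S(y,\cdot)-\alpha(y)S(x,\cdot),
$$
which vanishes only if $S\in\RR\alpha^2$. The rank is at least $\binom{p+1}2-1$, and (\ref{claim}) is proved.

The dimension formula now follows from (\ref{modality}). So does the fact that, outside a set of classes of smaller dimension, no $D$ as in (\ref{claim}) annihilates $\mu$.

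For such a $\mu$, every derivation in $\RR I+\ggo_\gamma$ preserves $\cg(\mu)=\ngo_2$, so it lies in $\qg_2$ and is nilpotent. The derivation in (\ref{soliton}) is diagonalizable, so it would have to vanish. Since $\Ric^\gamma$ has trace zero, we would get $\Ric^\gamma=0$. This is impossible on a non-abelian symplectic nilpotent Lie group \cite[Proposition 5.3]{L}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mains}]
By Proposition \ref{standard}, $\dim Y_0/G_\gamma=d_\gamma(n)$, and outside codimension $cn^2$ the elements of $Y_0$ admit a minimal metric of type $(1<2;m,m)$. By Proposition \ref{twostep} and (\ref{wj}), the classes in $Y_1$ with no minimal metric form a set of dimension $d_\gamma(n)-2$.

It remains to show that every stratum $Y\ne Y_0$ satisfies $\dim Y/G_\gamma\le d_\gamma(n)-2$ for large $n$. Suppose that this fails along a sequence. By Proposition \ref{strata}, $j$ and $e$ are $o(n)$. The case $e=0$ is excluded by Proposition \ref{twostep} and (\ref{wj}).

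Let $e\ge1$. We repeat the count which gave (\ref{count}), with $Y'=\{\mu\in Y:\zg=\ngo_2\}$ and $H=\Gl(\ngo_1)$. The subspace $\cg\subset\mg\oplus\ngo_2$ depends on at most $2je$ parameters, so
$$
\dim Y/G_\gamma\le w_j-p^2-\tfrac12ep(p+1)+5e^2n+2je.
$$
By (\ref{wj}),
$$
w_j-p^2\le d_\gamma(n)+2jm-j(j-1)p\le d_\gamma(n)+O(n).
$$
Hence $\dim Y/G_\gamma\le d_\gamma(n)-(\frac12-o(1))em^2$, a contradiction.
\end{proof}

\section{Appendix}

We recall the notion of dimension used above; see \cite{vdD} for the facts on semi-algebraic sets. Let a real algebraic group $G$, with Lie algebra $\ggo$, act linearly on a vector space, and let $Y$ be an invariant semi-algebraic subset. There is a semi-algebraic set $T\subset Y$ meeting every orbit exactly once, and we put $\dim Y/G=\dim T$.

If $Y^{(d)}$ is the union of the orbits of dimension $d$, then $\dim Y^{(d)}=\dim(T\cap Y^{(d)})+d$. Therefore
\begin{equation}\label{modality}
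\dim Y/G=\max_d\,(\dim Y^{(d)}-d)=\dim\{(\mu,D)\in Y\times\ggo:D.\mu=0\}-\dim G.
\end{equation}
In particular, this number does not depend on $T$, and it is at most the dimension of any semi-algebraic set meeting all the orbits. Finally, by (\ref{soliton}) and the Tarski--Seidenberg theorem, the set of brackets admitting a minimal metric is semi-algebraic.

\end{document}
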